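\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lcan}{\lambda_{can}}
\newcommand{\astd}{\alpha_{std}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On patching Lutz twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Etnyre and Pancholi creates an overtwisted family with prescribed isotropic core in any contact manifold, without changing the homotopy class of almost contact structure. Above dimension five its proof relies on the $h$-principle of Borman, Eliashberg and Murphy. We give a short and elementary proof in all dimensions, using one explicit contact form and a family of overtwisted disks in dimension three.
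\end{abstract}

\maketitle

\section{Introduction}

The full Lutz twist \cite{Lutz} makes a contact 3--manifold overtwisted by a local change that preserves the homotopy class of the plane field. In higher dimensions one analog of the overtwisted disk is Niederkr\"uger's plastikstufe \cite{Nie}, or overtwisted family, which obstructs symplectic fillings. Presas \cite{Presas} found the first closed examples, and Niederkr\"uger and van Koert \cite{NvK} then produced them on every manifold that carries a contact structure. In these examples the core of the family is a torus.

Etnyre and Pancholi \cite{EP} proposed a generalized Lutz twist that allows an arbitrary core and keeps the almost contact class. Their construction had a gap. The erratum \cite{EPerr} closes it by hand in dimension five, and in higher dimensions appeals to the existence theorem of Borman, Eliashberg and Murphy \cite{BEM}. Other twists have been introduced, along special contact submanifolds of codimension two \cite{MNW} and along transverse circles \cite{Adachi}, but they do not address an arbitrary core.

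The purpose of this paper is to prove the main theorem of \cite{EP} directly.

\begin{theorem}\label{main}
Suppose $B$ is a closed isotropic submanifold of dimension $n-1$ in a contact manifold $(M^{2n+1},\xi)$, and that its conformal symplectic normal bundle is trivial. For every neighborhood $U$ of $B$ there is a contact structure $\xi'$ on $M$ that equals $\xi$ outside a compact subset of $U$ and contains an overtwisted family with core $B$. The structures $\xi$ and $\xi'$ are joined by a homotopy of almost contact structures supported in $U$.
\end{theorem}

As in \cite{EP}, this has the following consequence.

\begin{corollary}\label{cor}
Every contact structure is homotopic, through almost contact structures, to one that contains an overtwisted family.
\end{corollary}

We use no $h$-principle and no existence theorem for open books. The only results quoted from contact geometry are two standard neighborhood theorems. The idea is to twist over one chart of $B$ at a time. Over a chart the cotangent bundle is $\C^{n-1}$, and there the twist is given by a formula built from the polynomial $\sum w_j^N$ (Section~\ref{sec:local}). Different charts are twisted along disjoint tori in the normal $\R^3$. A partition of unity on $B$ then moves an overtwisted disk from one torus to the next, and the disk sweeps out the family (Section~\ref{sec:patch}).

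Several ingredients come from earlier work. The branched surface in Lemma~\ref{lem:curves}, and the plan of perturbing its branch locus by Bourgeois' construction \cite{Bourgeois}, are from \cite{EP}. Our perturbation extends the twisted 3--torus of \cite{EPerr} to higher dimensions, and it is followed by the usual correction for contact branched covers \cite[Theorem~7.5.4]{Geiges}. Gaining room by raising a degree is an idea of Niederkr\"uger and Presas \cite{NP}, and sweeping out a family by transporting a disk is due to Presas \cite{Presas}. The disks in Lemma~\ref{lem:disks} resemble the boundaries of the Hamiltonian shells in \cite{BEM}. What we add is the formula \eqref{eq:form} and the patching over charts.

\section{Background and Notation}

All contact structures are cooriented. We put $m=n-1$, and write $\astd=dz+x\,dy-y\,dx$ on $\R^3$ and $\lcan=\sum p_j\,dq_j$ on a cotangent bundle. We identify $\R^2$ with $\C$ and set $u\times v=u_1v_2-u_2v_1$. The torus $T^2=\R^2/2\pi\Z^2$ has coordinates $\theta=(\theta_1,\theta_2)$, and $\langle F,d\theta\rangle$ stands for $F_1\,d\theta_1+F_2\,d\theta_2$ when $F=F_1+iF_2$.

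\subsection{Three dimensional Lutz twists}
Let $V=T^2\times[a,b]$, where $0<b-a<2\pi$, and call the last coordinate $r$. Fix a diffeomorphism $\phi\colon[a,b]\to[a,b+2\pi]$ equal to $r$ near $a$ and to $r+2\pi$ near $b$. The contact forms
\[
\beta_0=\langle e^{ir},d\theta\rangle,\qquad \beta_1=\langle e^{i\phi(r)},d\theta\rangle
\]
agree near $\partial V$. Replacing $\beta_0$ by $\beta_1$ is the \emph{full Lutz twist} on $V$.

\subsection{Standard neighborhoods}\label{sec:nbhd}
These are the two results we quote.

\begin{theorem}[Weinstein \cite{Weinstein}, see {\cite[Theorem~2.5.8]{Geiges}}]\label{weinstein}
A diffeomorphism between closed isotropic submanifolds that is covered by an isomorphism of their conformal symplectic normal bundles extends to a contactomorphism of neighborhoods.
\end{theorem}

\begin{theorem}[Giroux \cite{Giroux}, see {\cite[Theorem~2.5.22]{Geiges}}]\label{giroux}
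If two closed oriented surfaces in contact 3--manifolds have diffeomorphic oriented characteristic foliations, then a contactomorphism of neighborhoods takes one surface to the other.
\end{theorem}

In particular, a torus $T$ with linear characteristic foliation has a collar $(V,\ker\beta_0)$ in which $T=\{r=b\}$. The collar may be taken on either side of $T$ and with the correct coorientation, because $(\theta_2,r)\mapsto(-\theta_2,-r)$ preserves $\beta_0$ and $\theta\mapsto-\theta$ changes its sign.

\subsection{Overtwisted families}\label{sec:families}
Following \cite{Nie,EP}, an \emph{overtwisted family with core $B$} is an embedded $P=B\times D^2$ on which $\xi$ induces a singular foliation of the following kind. The singular set is $B\times\{0\}$ and is normally elliptic, the boundary $\partial P$ is a leaf, and every other leaf is a copy of $B\times(0,1)$ that starts at the singular set and spirals toward $\partial P$. The model for a normally elliptic singular set is $B\times\{0\}$ in
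\begin{equation}\label{eq:model}
\{p=0,\ z=0\}\subset\bigl(T^*B\times\R^3,\ker(\lcan+\astd)\bigr).
\end{equation}

Call a 1--form $\eta$ on $D^2$ \emph{overtwisted} if it is $x\,dy-y\,dx$ near $0$, has no other zero, has $\partial D^2$ as a hyperbolic closed leaf, and all its other leaves run from $0$ toward $\partial D^2$. Suppose an embedding of $B\times D^2$ agrees with \eqref{eq:model} near $B\times\{0\}$ and pulls a contact form back to a positive multiple of such an $\eta$. Then its leaves are the products of $B$ with the leaves of $\eta$, so it is an overtwisted family.

\subsection{Contact and almost contact structures on a product}
An almost contact structure is a cooriented hyperplane field with a conformal symplectic structure. In dimension $2n+1$ one is determined by any 1--form $\alpha$ and 2--form $\varpi$ with $\alpha\wedge\varpi^n\ne0$.

Let $(E,\omega=d\lambda)$ be a connected exact symplectic $2m$--manifold. For functions $f,g$ on $E\times V$, define vector fields along $E$ and a bracket by
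\[
\iota_Z\omega=\lambda,\qquad \iota_{X_f}\omega=d_Ef,\qquad \{f,g\}=X_fg .
\]
Write $(y_0,y_1,y_2)=(r,\theta_1,\theta_2)$. To a form $\alpha=\lambda+\sum f_i\,dy_i$ on $E\times V$ we associate
\[
A=\sum_i(f_i-Zf_i)\,dy_i,\qquad
\Omega=\sum_{i<j}\bigl(\partial_if_j-\partial_jf_i+\{f_i,f_j\}\bigr)\,dy_i\wedge dy_j .
\]
The first part of the next lemma is a routine curvature computation; compare \cite{Lerman}.

\begin{lemma}\label{lem:product}
\begin{enumerate}
\item We have $\alpha\wedge(d\alpha)^{m+1}=(m+1)\,\omega^m\wedge A\wedge\Omega$.
\item Let $\alpha$ and $\alpha'$ be contact forms of this type that agree outside a compact subset of $E\times\Int V$. If neither $A$ nor $A'$ takes a value in the ray $\R_{\le0}\,dr$, then $\alpha$ and $\alpha'$ are joined by a homotopy of almost contact structures with compact support in $E\times\Int V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $e_i=\partial_i+X_{f_i}$ span a complement $H$ to $TE$. For $v\in TE$ we have $d\alpha(e_i,v)=\omega(X_{f_i},v)-df_i(v)=0$. Therefore
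\[
d\alpha(e_i,e_j)=d\alpha(e_i,\partial_j)=\partial_if_j-\partial_jf_i+\{f_i,f_j\},
\]
while $\alpha(e_i)=f_i+\omega(Z,X_{f_i})=f_i-Zf_i$. Thus $\alpha=\lambda\oplus A$ and $d\alpha=\omega\oplus\Omega$ on $TE\oplus H$, which proves (1).

Orient $V$ so that $A\wedge\Omega>0$. Any triple $(H,A,\Omega)$ with this property defines an almost contact structure $(\lambda\oplus A,\omega\oplus\Omega)$. For a given nonzero $A$, the possible $H$ and $\Omega$ form nonempty convex sets. So for (2) it is enough to join $A$ to $A'$ through nowhere zero forms, with compact support. Take a compactly supported function $\chi\ge0$ equal to $1$ wherever $A\neq A'$, and a large constant $c$. The three straight segments
\[
A\ \longrightarrow\ A+c\chi\,dr\ \longrightarrow\ A'+c\chi\,dr\ \longrightarrow\ A'
\]
then avoid zero.
\end{proof}

We will write $\alpha=\lambda+f\,dr+\langle F,d\theta\rangle$ and $A\wedge\Omega=J\,d\theta_1\wedge dr\wedge d\theta_2$, so that $\alpha$ is contact if $J>0$. On an open set where $f$ is constant, the definitions give
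\begin{equation}\label{eq:J}
J=(F-ZF)\times\partial_rF+f\kappa,\qquad
\kappa=\partial_{\theta_2}F_1-\partial_{\theta_1}F_2+\{F_2,F_1\}.
\end{equation}

\section{Lutz twists over a chart}\label{sec:local}

In this section we show that a Lutz twist performed over an arbitrarily large compact part of $T^*\R^m$ can be cut off.

\begin{proposition}\label{prop:local}
For every compact $K\subset T^*\R^m$ there is a contact form on $T^*\R^m\times V$ that equals $\lcan+\beta_1$ on $K\times V$ and equals $\lcan+\beta_0$ outside a compact subset of $T^*\R^m\times\Int V$. It is homotopic to $\lcan+\beta_0$ through almost contact structures, with compact support in $T^*\R^m\times\Int V$.
\end{proposition}

\subsection{Preliminaries for the construction}
We first interpolate between $\beta_1$ and $\beta_0$ in a way that will violate the contact condition at only one value of the parameters.

\begin{lemma}\label{lem:curves}
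There are a vector $k\in\Z^2$ and a smooth map $\Gamma\colon[0,\infty)\times[a,b]\to\C$, with coordinates $(s,r)$ on the domain, such that:
\begin{enumerate}
\item $\Gamma=e^{i\phi(r)}$ for small $s$, and $\Gamma=e^{ir}$ outside a compact subset of $[0,\infty)\times(a,b)$;
\item $J_0=(\Gamma-s\,\partial_s\Gamma)\times\partial_r\Gamma$ is positive except at one interior point $(s_0,r_0)$, where $J_0=0$ and $\partial_s\Gamma=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a lattice point $k$ in the interior of the sector $Q=\{\tau e^{ir}:\tau>0,\ a\le r\le b\}$. Slit $Q$ and a separate copy of $\C$ along the ray $[1,\infty)\cdot k$, and glue them crosswise. The resulting surface $\Sigma$ has a holomorphic projection $\Pi\colon\Sigma\to\C$ with a single critical point, which lies over $k$.

Fix $0<\tau_0<|k|<\tau_1$. On the part of $\Sigma$ where $|\Pi|\ge\tau_1$ the polar angle runs from $a$ to $b+2\pi$. We parameterize this part by $(\tau,r)\mapsto\tau e^{i\phi(r)}$. We parameterize $Q\cap\{\tau\le\tau_0\}$, and thin neighborhoods of the two edges of $Q$, by $(\tau,r)\mapsto\tau e^{ir}$. These maps agree on their overlaps. The rest of $\Sigma$ consists of two slit disks glued along an arc of their boundaries, so it is a disk. Since every diffeomorphism of a circle extends over the disk, our parameterization extends to an orientation preserving diffeomorphism $(0,\infty)\times[a,b]\to\Sigma$.

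Let $\Phi$ be this diffeomorphism followed by $\Pi$. Its Jacobian is positive except at one point, where $\Phi=k$ and $d\Phi=0$. Put $\Gamma(s,r)=s\,\Phi(1/s,r)$. Then (1) holds, so $\Gamma$ extends to $s=0$, where $J_0=\phi'>0$. For $s>0$ we have $\partial_s\Gamma=\Phi-\partial_\tau\Phi/s$ and $J_0=s\,\partial_\tau\Phi\times\partial_r\Phi$, which gives (2).
\end{proof}

Fix a cutoff function $\chi(s,r)$ with compact support in $(0,\infty)\times(a,b)$ and equal to $1$ near $(s_0,r_0)$. Fix also $s_1>0$ such that $\Gamma=e^{i\phi(r)}$ and $\chi=0$ for $s\le s_1$.

Now take an integer $N\ge2$, and on $E=T^*\R^m$ set
\[
w_j=\frac{p_j+iq_j}{\sqrt{2N}},\qquad s=|w|^2,\qquad \lambda=\tfrac12\sum(p_j\,dq_j-q_j\,dp_j).
\]
Since $s_1$ does not depend on $N$, we can choose $N$ so large that $K\subset\{s<s_1\}$. The flow of $Z$ is $w\mapsto e^{t/2}w$, so $Zs=s$, and the flow of $X_s$ is $w\mapsto e^{-it/N}w$. For $s>0$ define
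\[
G=G_1+iG_2=e^{i\langle k,\theta\rangle}\,s^{1-N/2}\,g(w),\qquad g(w)=w_1^N+\dots+w_m^N .
\]

\begin{lemma}\label{lem:G}
The function $G$ satisfies $ZG=G$, \ $(\partial_{\theta_j}+k_jX_s)G=0$ for $j=1,2$, and $\{G_2,G_1\}>0$.
\end{lemma}

\begin{proof}
The first two properties hold because $g$ is homogeneous of degree $N$; in particular $X_sG=-iG$. For the third, write $|\nabla g|^2=\sum|\partial g/\partial w_j|^2$. Using Euler's identity $\sum w_j\,\partial g/\partial w_j=Ng$ we find
\[
2N\{G_2,G_1\}=\sum_j\left(\Bigl|\frac{\partial G}{\partial w_j}\Bigr|^2-\Bigl|\frac{\partial G}{\partial \bar w_j}\Bigr|^2\right)
=s^{2-N}\left(|\nabla g|^2-N(N-2)\frac{|g|^2}{s}\right).
\]
The same identity and the Cauchy--Schwarz inequality give $N^2|g|^2\le s|\nabla g|^2$. So the right side is at least $\frac2N s^{2-N}|\nabla g|^2$, which is positive for $w\neq0$.
\end{proof}

\subsection{A construction of the twist}

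\begin{proof}[Proof of Proposition~\ref{prop:local}]
For small $\epsilon,\delta>0$ consider
\begin{equation}\label{eq:form}
\alpha=\lambda+\delta\chi\,dr+\langle F,d\theta\rangle,\qquad F=\Gamma+\epsilon\chi G .
\end{equation}
This form is $\lambda+\beta_1$ for $s\le s_1$ and is $\lambda+\beta_0$ outside a compact subset of $E\times\Int V$. (When $m=0$ we have $s=0$ and $\alpha=\beta_1$.)

\smallskip
\noindent{\bf Step 1: $\alpha$ is contact.}
Let $S=\{s=s_0,\ r=r_0\}\subset E\times V$, and let $O$ be an open neighborhood of $S$ on which $\chi=1$. Outside $\supp\chi$, formula \eqref{eq:J} gives $J=J_0>0$. On the compact set $\supp\chi\setminus O$ we also have $J_0>0$, so $J>0$ there for all sufficiently small $\epsilon,\delta\ge0$. Fix such an $\epsilon>0$.

On $O$ the relations $ZG=G$ and $\partial_rG=0$ turn \eqref{eq:J} into
\[
J=J_0+\delta\kappa .
\]
At points of $S$ we have $d_E\Gamma=k\,ds$, so by Lemma~\ref{lem:G}
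\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa&=\epsilon(\partial_{\theta_2}+k_2X_s)G_1-\epsilon(\partial_{\theta_1}+k_1X_s)G_2+\epsilon^2\{G_2,G_1\}\\
&=\epsilon^2\{G_2,G_1\}>0 .
\end{aligned}
\end{equation}
Hence $\kappa>0$ on a neighborhood of $S$, and there $J>0$ for every $\delta>0$. On the remainder of $O$ the function $J_0$ has a positive lower bound and $\kappa$ is bounded. So $J>0$ everywhere once $\delta$ is small.

\smallskip
\noindent{\bf Step 2: the almost contact class.}
By Step 1 with $\delta=0$, the product $(F-ZF)\times\partial_rF$ is positive off $S$. So the $d\theta$--part $F-ZF$ of $A$ does not vanish off $S$. On $S$ the $dr$--coefficient of $A$ is $\delta>0$. Thus $A$ avoids the ray $\R_{\le0}\,dr$. The form $A$ belonging to $\lambda+\beta_0$ is $\beta_0$, which avoids it too. By Lemma~\ref{lem:product} there is a compactly supported almost contact homotopy from $\alpha$ to $\lambda+\beta_0$.

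\smallskip
\noindent{\bf Step 3: from $\lambda$ to $\lcan$.}
We have $\lcan=\lambda+dh$ with $h=\frac12\sum p_jq_j$. A complex valued function $u(s,r)$ defines a diffeomorphism
\[
\Theta_u(w,\theta,r)=(w,\theta+hu,r)
\]
of $E\times V$. On an open set where $|u|=1$ it pulls $\lambda+\langle u,d\theta\rangle$ back to $\lcan+\langle u,d\theta\rangle$. Hence $\Theta_\Gamma^*\alpha$ takes the required values on $K\times V$ and outside a compact set. By Step 2 it is homotopic to $\Theta_\Gamma^*(\lambda+\beta_0)$. Moving $u$ linearly from $\Gamma$ to $e^{ir}$ deforms this last form to $\lcan+\beta_0$, again with compact support in $E\times\Int V$.
\end{proof}

\section{From local twists to overtwisted families}\label{sec:patch}

To pass between charts we need an overtwisted disk that can draw on several Lutz twists in any proportions. Let $\Lambda=\{\mu\in\R^l:\mu_j\ge0,\ \sum\mu_j=1\}$.

\begin{lemma}\label{lem:disks}
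For every $l$ there are a contact form $\alpha_0$ defining $\ker\astd$ on $\R^3$ and disjoint thickened tori $V_1,\dots,V_l\subset\R^3$, with $\alpha_0=\beta_0$ on each of them, for which the following holds. Let $\alpha_1$ be the result of a full Lutz twist on every $V_j$. Then there are an overtwisted form $\eta$ on $D^2$ and embeddings $\psi_\mu\colon D^2\to\R^3$, depending smoothly on $\mu\in\Lambda$, such that:
\begin{enumerate}
\item $\psi_\mu^*\alpha_1$ is a positive multiple of $\eta$;
\item $\psi_\mu(D^2)$ is disjoint from $\Int V_j$ if $\mu_j=0$;
\item $\psi_\mu(x,y)=(x,y,0)$ on a fixed neighborhood of $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We draw the foliations we want on a cup in $\R^3$, and then realize them by pushing the wall of the cup into the $V_j$.

\smallskip
\noindent{\bf Step 1: the cup.}
Place disjoint small round disks $\Delta_1,\dots,\Delta_l$ along the unit circle in $\R^2$. Enclose them in a smooth disk $\Delta$, with boundary transverse to the rays from $0$, such that $\partial\Delta$ shares an arc $I_j$ with each $\partial\Delta_j$. Parameterize $\partial\Delta$ counterclockwise by $\gamma(t)$, $t\in\R/\Z$, so that $\gamma\times\gamma'$ is a constant $c>0$ and the $I_j$ are intervals in $(0,1)$.

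Round the corner of $\partial(\Delta\times[0,\infty))$ to get a surface $C$ parameterized by $(R(\sigma)\gamma(t),z(\sigma))$. Here $R$ and $z$ are nondecreasing, $(R,z)=(\sigma,0)$ for small $\sigma\ge0$, and $(R,z)=(1,\sigma)$ for $\sigma\geq1$. Then
\[
\astd|_C=z'(\sigma)\,d\sigma+cR(\sigma)^2\,dt .
\]
The only zero of this form is the origin, and every leaf runs from there up to the \emph{wall} $\partial\Delta\times[1,\infty)$. On the wall the form is $dz+c\,dt$. For later use put $d_0=\max_{v,v'\in\Delta}|v\times v'|$ and $z_0=2d_0+2$.

\smallskip
\noindent{\bf Step 2: the foliations.}
Choose functions $\nu_j(t)\ge0$ with integral $1$ and support in the interior of $I_j$. Set $\nu_\mu=\sum\mu_j\nu_j$ and $\tau_\mu(t)=\int_0^t\nu_\mu$. Choose a bounded smooth function $L(u)$ that vanishes for $u\le z_0+c+1$, has $L'>0$ elsewhere, and has $\sup L>c$. Let $\varphi^\tau$ be the flow of $L\,\partial_u$. On the wall put $u=z+ct$ for $0\le t\le1$, and define
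\[
H_\mu=\nu_\mu(t)L(u),\qquad \eta_\mu=\astd|_C-H_\mu\,dt .
\]
The function $H_\mu\ge0$ is supported in $\bigcup I_j\times[z_0+1,\infty)$, and we extend it by zero to $C$.

On the wall $\eta_\mu=du-\nu_\mu(t)L(u)\,dt$, so its leaves are the curves $u(t)=\varphi^{\tau_\mu(t)}(u(0))$. The return map to $\{t=0\}$ is therefore $z\mapsto\varphi^1(z)-c$, \emph{for every $\mu$}. The displacement $\varphi^1(z)-z$ is zero where $L=0$, has positive derivative elsewhere, and tends to $\sup L>c$. So the return map has a unique fixed point $z_*$, which is hyperbolic, and it moves all lower points down. It follows that $\eta_\mu$ has one closed leaf and is overtwisted on the disk $D_\mu\subset C$ that this leaf bounds. All the $D_\mu$ lie below the height $z_1=z_*+c+1$.

Fix $\mu^0\in\Lambda$ and let $(D^2,\eta)=(D_{\mu^0},\eta_{\mu^0})$. The map
\[
(t,u)\mapsto\bigl(t,\varphi^{\tau_\mu(t)-\tau_{\mu^0}(t)}(u)\bigr)
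\]
is the identity near $t=0$, near $t=1$, and for $z\le z_0$, so it extends to $C$. It takes leaves of $\eta_{\mu^0}$ to leaves of $\eta_\mu$. This gives diffeomorphisms $\rho_\mu\colon D^2\to D_\mu$, equal to the identity near $0$, such that $\rho_\mu^*\eta_\mu$ is a positive multiple of $\eta$.

\smallskip
\noindent{\bf Step 3: the tori.}
Let $v_j$ be the center of $\Delta_j$ and $\varrho_j$ its radius. Take polar coordinates $(\varrho,\vartheta)$ about $v_j$ and put $\zeta=z+v_j\times(x,y)$. Then $\astd=d\zeta+\varrho^2d\vartheta$, and $|\zeta-z|\le d_0$ over $\Delta$. In the region $\{0<\varrho\le\varrho_j,\ \zeta>d_0+1\}$ of the $(\varrho,\zeta)$--plane, choose a smooth simple closed curve containing the segment $\{\varrho_j\}\times[d_0+2,z_1+d_0]$. Rotating it in $\vartheta$ gives a torus $T_j\subset\Delta_j\times(1,\infty)$ that contains the rectangle
\[
Q_j=I_j\times[z_0,z_1]\subset C .
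\]
The characteristic foliation of $T_j$ is defined by $d\vartheta+\varrho^{-2}d\zeta$. The second term is a 1--form on the curve, hence a constant form plus an exact one. Absorbing the exact part into $\vartheta$ shows that the foliation is linear.

By Subsection~\ref{sec:nbhd}, $T_j$ has a collar $V_j\cong(T^2\times[a,b],\ker\beta_0)$ inside the solid torus it bounds, with $T_j=\{r=b\}$. (The numbers $a,b$ may depend on $j$.) The $V_j$ are disjoint, and $C$ meets $V_j$ only in points of $T_j$. Rescale $\astd$ to a form $\alpha_0$ equal to $\beta_0$ on each $V_j$.

\smallskip
\noindent{\bf Step 4: the disks.}
The contact orientation is given both by $d\theta_1\wedge dr\wedge d\theta_2$ and by $d\zeta\wedge d\varrho\wedge d\vartheta$. Along $Q_j$ both $r$ and $\varrho$ increase outward. So $d\theta_1\wedge d\theta_2$ orients $Q_j$ in the same way as $d\zeta\wedge d\vartheta$, that is, as $dz\wedge dt$. On $Q_j$ the form $\astd|_C$ is a positive multiple of $\langle e^{ib},d\theta\rangle$, and
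\[
\astd|_C\wedge\eta_\mu=-H_\mu\,dz\wedge dt,\qquad H_\mu\ge0 .
\]
Hence $\eta_\mu$ is a positive multiple of $\langle e^{i(b-\varsigma)},d\theta\rangle$ for a smooth function $\varsigma\colon Q_j\to[0,\pi)$ that vanishes wherever $H_\mu$ does. Let
\[
r_\mu=\phi^{-1}(b+2\pi-\varsigma)\colon Q_j\to(a,b].
\]
On the graph of $r_\mu$ in $V_j$, the form $\beta_1$ restricts to $\langle e^{i(b-\varsigma)},d\theta\rangle$.

Replace each $Q_j$ by this graph, which coincides with $Q_j$ near its sides and bottom. We obtain an embedding $\iota_\mu$ of $C\cap\{z\le z_1\}$ such that $\iota_\mu^*\alpha_1$ is a positive multiple of $\eta_\mu$. If $\mu_j=0$ then $r_\mu=b$ on $Q_j$, and the image misses $\Int V_j$. Everything depends smoothly on $\mu$, so $\psi_\mu=\iota_\mu\circ\rho_\mu$ has the required properties.
\end{proof}

We can now assemble the overtwisted family.

\begin{proof}[Proof of Theorem~\ref{main}]
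Cover $B$ by charts $U_1,\dots,U_l$ diffeomorphic to $\R^m$, and let $\mu\colon B\to\Lambda$ be a partition of unity with $\supp\mu_j\subset U_j$. Apply Lemma~\ref{lem:disks} with this $l$.

By Theorem~\ref{weinstein}, a neighborhood of $B$ in $U$ is contactomorphic to a neighborhood of $B\times\{0\}$ in $(T^*B\times\R^3,\ker(\lcan+\astd))$. The contact dilations
\[
(q,p,x,y,z)\mapsto(q,\varepsilon^2p,\varepsilon x,\varepsilon y,\varepsilon^2z)
\]
shrink any compact set into that neighborhood. Also, multiplying $p$ by the positive function $\alpha_0/\astd$ identifies $\ker(\lcan+\astd)$ with $\ker(\lcan+\alpha_0)$. These maps fix $B\times\{0\}$ and preserve \eqref{eq:model}. So it suffices to make a compactly supported change of $\lcan+\alpha_0$ on $T^*B\times\R^3$, with a compactly supported homotopy.

Define $\psi\colon B\times D^2\to\R^3$ by $\psi(q,v)=\psi_{\mu(q)}(v)$. Splitting $\psi^*\alpha_1$ into its components along $D^2$ and $B$, we can write
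\[
\psi^*\alpha_1=f\eta-p(q,v),\qquad f>0,\quad p(q,v)\in T_q^*B .
\]
The map $\Psi(q,v)=(q,p(q,v),\psi(q,v))$ embeds $B\times D^2$ in $T^*B\times\R^3$, and
\begin{equation}\label{eq:pullback}
\Psi^*(\lcan+\alpha_1)=f\eta .
\end{equation}
By Lemma~\ref{lem:disks}(3), $\Psi$ agrees with \eqref{eq:model} near $B\times\{0\}$.

The set $K_j=\{(q,p(q,v)):q\in\supp\mu_j,\ v\in D^2\}$ is compact in $T^*U_j\cong T^*\R^m$. Apply Proposition~\ref{prop:local}, with $K=K_j$, in each of the disjoint regions $T^*U_j\times V_j$. This gives a contact form $\alpha'$ on $T^*B\times\R^3$ that equals $\lcan+\alpha_0$ outside a compact set and is homotopic to it through almost contact structures, with compact support.

We claim that $\alpha'=\lcan+\alpha_1$ at every point $\Psi(q,v)$. If $\psi(q,v)$ lies in no $\Int V_j$, both forms equal $\lcan+\alpha_0$ there. If $\psi(q,v)\in\Int V_j$, then $\mu_j(q)\ne0$ by Lemma~\ref{lem:disks}(2). So $\Psi(q,v)$ lies in $K_j\times V_j$, where both forms equal $\lcan+\beta_1$. This proves the claim.

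Now \eqref{eq:pullback} gives $\Psi^*\alpha'=f\eta$. By Subsection~\ref{sec:families}, $\Psi$ is an overtwisted family with core $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $B$ be a sphere bounding a ball in a small Legendrian disk. The outward normal to $B$ in the disk is a nowhere zero section of the rank two conformal symplectic normal bundle of $B$. That bundle is therefore trivial, and Theorem~\ref{main} applies.
\end{proof}

\section{Further Discussion}

Equation~\eqref{eq:kappa} shows how the gap in \cite{EP} is avoided. If the perturbation does not depend on $\theta$, the terms linear in $\epsilon$ need not vanish unless $k=0$. This corresponds to the exactness condition isolated in \cite{EPerr}, and $k=0$ is not available because the branch point must lie inside the sector. The phase $e^{i\langle k,\theta\rangle}$ cancels those terms, provided the perturbation is an eigenfunction of the flow of $X_s$. Homogeneous polynomials supply such functions on $\C^m$, and this is why we work in charts.

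The proof does not produce the generalized Lutz twist of \cite[Lemma~3.2]{EP}, in which a single torus is twisted over the whole zero section of $T^*B$. Theorem~\ref{main} does not require it, and it is known to exist by \cite{EPerr,BEM}.

\begin{quest}
Does Proposition~\ref{prop:local} have an equally elementary proof with $T^*\R^m$ replaced by the cotangent bundle of an arbitrary closed manifold?
\end{quest}

\end{document}
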